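\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{The optimal makespan of job shops with random routes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Abstract}

We consider a job shop with $n$ jobs and $m$ machines. Each job visits every
machine once, in its own uniformly random order. The processing times are
i.i.d., bounded, and bounded away from zero. Taillard conjectured in 1993 that,
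as $n/m\to\infty$, the optimal makespan equals the largest machine load with
probability tending to one. This was known for fixed $m$. We first show that the
conjecture is false in general: for $1\le n/m\le c\sqrt{\log m}$ the optimal
makespan exceeds the largest load by a factor of at least $1+e^{-C(n/m)^2}$.
Next we show that the conjectured equality does hold once $n/m\ge C\log m$. The
second result allows an arbitrary array of processing times within the given
bounds, and in that generality the order $\log m$ is best possible.

\chapter{Introduction}

The subject of this paper is the shortest time in which a random collection of
jobs can pass through a network of machines. We first prove that the busiest
machine alone does not determine this time when the number of jobs per machine
grows slowly. Then we prove that it does determine it, exactly, when that number
is at least logarithmic.

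The model is a network of queues. There are machines $1,\dots,m$, each with
unlimited waiting room, and jobs $1,\dots,n$, all available at time $0$. Job $j$
has to visit each machine once, in a prescribed order called its route, and it
needs time $p_{ij}$ on machine $i$. A scheduler who knows all these data chooses
the order of service at every machine. The time at which the last job leaves is
the \emph{makespan}, and $T$ denotes its smallest possible value.

For fixed service orders the makespan is a last-passage time, as it is for
queues in series \cite{GW}. Draw an arrow from each operation $(i,j)$ to the
next operation of its job and to the next operation on its machine. Then
\begin{equation}\label{minmax}
T=\min_{\text{orders}}\ \max_{\pi}\ \sum_{(i,j)\in\pi}p_{ij},
\end{equation}
where the minimum is over service orders that produce no directed cycle and the
maximum is over directed paths. A path may stay on one machine, so
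\begin{equation}\label{load}
T\ge L=\max_i L_i,\qquad L_i=\sum_{j=1}^n p_{ij}.
\end{equation}

Now let the routes be independent uniform permutations and let the $p_{ij}$ be
i.i.d. With $p_{ij}$ uniform on $\{1,\dots,99\}$, this is the model behind the
standard benchmark instances of Taillard \cite{Ta93}; see also \cite{Ta94}.
His lower bound for $T$ is the larger of $L$ and the length of the longest job,
which is $L$ when $K=n/m$ is large. On the basis of experiments he conjectured
that this bound becomes tight:
\begin{equation}\label{conj}
\bP(T=L)\to1\qquad\text{as } K=n/m\to\infty.
\end{equation}
Streeter and Smith \cite{SS} proved \eqref{conj} when $m$ is fixed and
$n\to\infty$. Our aim is to decide what happens when $m$ grows too.

The ratio $K$ alone turns out not to decide the matter. Theorem \ref{thm:lower}
says that, with probability tending to one as $m\to\infty$,
\[
T>\bigl(1+e^{-CK^2}\bigr)L\qquad\text{if } 1\le K\le c\sqrt{\log m}.
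\]
Thus \eqref{conj} is false. Moreover, for no fixed $K$ does $T/L$ tend to $1$.
In the other direction, Theorem \ref{thm:upper} gives, with probability tending
to one as $n\to\infty$,
\[
T=L\qquad\text{if } K\ge C\log m.
\]
For constant processing times the order $\log m$ is also necessary. For
nonconstant ones we do not determine where between $\sqrt{\log m}$ and $\log m$
the transition lies.

Informally, the reason for the first result is this. If all jobs move at constant
speed, the work that reaches a machine fluctuates on every time scale. To keep
the machines busy, the scheduler must cancel the fluctuations on each scale by
varying the speeds of the jobs. But a job never moves backward, and a monotone
trajectory can deviate appreciably from a straight line on only a limited number
of scales.

The main step in the proof makes the last statement quantitative. Among any
$CK^2$ consecutive dyadic scales there is one on which the trajectories have too
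little entropy to cancel the fluctuations (Lemma \ref{lem:cover}). For the
second result we construct the trajectories one scale at a time. We look at the
routes only as precisely as the current scale requires, and each job uses the
newly revealed information to correct the errors left by earlier scales.

\medskip
{\sl Further remarks on earlier work.} Several methods give schedules of length
$L$ plus an error term. Vector summation gives an error that is polynomial in
$m$ and independent of $n$; see Sevast'janov \cite{Se}. Fluid relaxations give
small errors when the number of machines or of job types is fixed
\cite{BG,BS,NW}. For all $n\ge m$, the theorem of Leighton, Maggs and Rao
\cite{LMR} gives $T=O(L)$ in our setting. None of these bounds yields the
equality $T=L$.

Our proofs use some well-known ideas. The lower bound uses chaining \cite{Du}.
Lemma \ref{lem:cover} is a variant of the Birman--Solomjak entropy bound for
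monotone functions \cite{BiSo}. The principle that a curve of finite length is
nearly flat on most scales is familiar from the work of Jones \cite{Jo}. The
successive displacement of cut points in the upper bound follows the pattern of
the matching construction of Ajtai, Koml\'os and Tusn\'ady \cite{AKT}. Moving
against the inner product with the current error is the rule behind the
self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS}.

\medskip
{\sl Organization of the paper.} Chapter \ref{ch:model} defines the model and
records the inequalities that we quote. Chapter \ref{ch:lower} disproves
\eqref{conj}. Chapter \ref{ch:upper} proves it for $K\ge C\log m$. The last two
chapters are independent of each other.

\medskip
{\sl Notation used throughout.} Logarithms are natural, $|I|$ is the length of an
interval or the size of a finite set, and $K=n/m$. Inside proofs, $C$ is an
absolute constant whose value may change from line to line.

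\chapter{The model and some standard inequalities}\label{ch:model}

\section{The job shop model}

Fix $p_0\in(0,1]$. All processing times $p_{ij}$ lie in $[p_0,1]$. After a change
of time unit, Taillard's model has $p_0=1/99$. The routes are independent uniform
permutations of $\{1,\dots,m\}$, independent of the processing times.

A \emph{schedule} assigns to each operation $(i,j)$ an interval of length
$p_{ij}$ in $[0,\infty)$. Intervals on the same machine have disjoint interiors.
The intervals of one job have disjoint interiors and occur in the order of its
route. The optimal makespan $T$ is the least $M$ such that some schedule fits in
$[0,M]$. The loads $L_i$ and $L$ are defined by \eqref{load}.

\section{Concentration inequalities}

We use the bounded differences inequality \cite[Cor.~2.21]{Wa}. If a function $Z$
of independent variables changes by at most $b_\alpha$ when the variable with
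index $\alpha$ is changed, then
\begin{equation}\label{mcd}
\bP(|Z-\bE Z|>y)\le2\exp\Bigl(-2y^2\big/\textstyle\sum_\alpha b_\alpha^2\Bigr).
\end{equation}
For independent uniform signs $\e_j$ we use Khintchine's inequality in the form
\begin{equation}\label{khin}
\bE\Bigl|\sum_j\e_ja_j\Bigr|\ge\frac12\Bigl(\sum_ja_j^2\Bigr)^{1/2}.
\end{equation}
We also need the functional Hoeffding inequality \cite[Thm.~3.26]{Wa}. Let
$z_\alpha$ be independent and let $Z=\sup_f\sum_\alpha f(z_\alpha)$, where
$f(z_\alpha)$ takes values in an interval of length $b_\alpha(f)$. Then
\[
\bP(Z>\bE Z+y)\le\exp\Bigl(-y^2\big/\bigl(4\sup_f\textstyle\sum_\alpha b_\alpha(f)^2\bigr)\Bigr).
\]
It enters through the following consequence.

\begin{lem}\label{lem:vec}
Let $z_\alpha$ be finitely many independent mean zero vectors in $\bR^d$ with
$|z_\alpha(i)|\le\beta_{\alpha i}$ for constants $\beta_{\alpha i}$. Put
\[
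u=\sum_{\alpha,i}\beta_{\alpha i}^2,\qquad
v=\max_i\sum_\alpha\beta_{\alpha i}\sum_{i'}\beta_{\alpha i'}.
\]
Then $\|\sum_\alpha z_\alpha\|_2\le\sqrt u+4\sqrt{vy}$ with probability at least
$1-e^{-y}$.
\end{lem}

\begin{proof}
The norm has mean at most $\sqrt u$, and it is the supremum of
$\sum_\alpha\langle w,z_\alpha\rangle$ over unit vectors $w$. We have
$|\langle w,z_\alpha\rangle|\le\sum_i\beta_{\alpha i}|w_i|$, and
$\sum_\alpha(\sum_i\beta_{\alpha i}|w_i|)^2\le v$ by Cauchy--Schwarz. Now apply the
functional Hoeffding inequality.
\end{proof}

\chapter{Results for slowly growing ratios}\label{ch:lower}

\section{Failure of the load bound}

The main result of this chapter is the following.

\begin{thm}\label{thm:lower}
Let the $p_{ij}$ be i.i.d.\ with values in $[p_0,1]$. There are constants
$c_*,C_*>0$, depending only on $p_0$, such that if $m\to\infty$ and
$1\le K\le c_*\sqrt{\log m}$, then
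\[
\bP\Bigl(T>\bigl(1+e^{-C_*K^2}\bigr)L\Bigr)\to1.
\]
\end{thm}

\begin{cor}
Let $n=\lceil m(\log m)^{1/4}\rceil$ and $m\to\infty$. Then $n/m\to\infty$, but the
probability that $T$ equals Taillard's lower bound tends to $0$.
\end{cor}

The corollary follows because every job has length at most $m<p_0n\le L$ for
large $m$, so that Taillard's bound is $L$.

\subsection{An entropy bound for monotone arrays}

Let $\cM$ be the set of arrays $t=(t_{jk})\in[0,1]^{n\times m}$ that are
nondecreasing in $k$. Later $t_{jk}$ will be the rescaled starting time of the
$k$th operation of job $j$. For $h>0$ define a metric on $\cM$ by
\[
\varrho_h(t,t')^2=\frac1{nm}\sum_{j,k}\min\Bigl\{1,\frac{|t_{jk}-t'_{jk}|}h\Bigr\}^2 .
\]

\begin{lem}\label{lem:cover}
Let $\delta\le1$ be a power of $2$ and let $J=9\delta^{-2}$. There are sets
$\cM_r\subset\cM$, $r\ge0$, with two properties.
\begin{enumerate}
\item Any $J$ of these sets cover $\cM$.
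\item Let $h=\delta2^{-r}$ and $q\ge1$. Then $\cM_r$ has a subset of cardinality at
most $\exp(Cq2^{r+q}n)$ that comes within $\varrho_h$-distance $14\cdot2^{-3q/4}$ of
every point of $\cM_r$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1:} we define the sets. For $t\in\cM$ put
$Z_j(u)=(u+t_{j,\lceil mu\rceil})/2$, $0<u\le1$. This is the quantile function of a
probability measure $\nu_j$ on $[0,1]$ with density at most $2$. Let $\nu_j^l$ be
obtained by averaging this density over the dyadic intervals of length $2^{-l}$,
and let $Z_j^l$ be its quantile function. For a dyadic interval $I$ with halves
$I^\pm$ write
\[
\nu_j(I^\pm)=\tfrac12\bigl(1\pm\beta_j(I)\bigr)\nu_j(I),
\]
with $\beta_j(I)=0$ if $\nu_j(I)=0$. Set
\[
E_l=\frac1n\sum_j\sum_{|I|=2^{-l}}\nu_j(I)\beta_j(I)^2 .
\]
The relative entropy of $\nu_j^l$ with respect to Lebesgue measure is $0$ for $l=0$
and never exceeds $\log2$. When $l$ increases by one, the interval $I$ adds to it
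\[
\tfrac12\nu_j(I)\bigl[(1+\beta)\log(1+\beta)+(1-\beta)\log(1-\beta)\bigr]
\ge\tfrac12\nu_j(I)\beta^2,\qquad\beta=\beta_j(I).
\]
Hence $\sum_lE_l\le2\log2$. Define
\[
\cM_r=\bigl\{t\in\cM:\ E_l\le\delta^22^{|l-r|/2}\text{ for all }l\ge0\bigr\}.
\]
If $t\notin\cM_r$, then $\sum_lE_l2^{-|l-r|/2}>\delta^2$. The sum of the left side
over all $r$ is at most $6\cdot2\log2<9$. So there are fewer than $J$ such $r$,
which proves the first property.

\textbf{Step 2:} we partition $\cM_r$ into sets of small diameter. Write
$\|Z\|^2=n^{-1}\sum_j\int_0^1Z_j^2$. The measures $\nu_j^l$ and $\nu_j^{l+1}$ give the
same mass to each dyadic $I$ of length $2^{-l}$, and their quantiles in $I$ differ
by at most $|\beta_j(I)||I|$. Therefore $\|Z^{l+1}-Z^l\|\le2^{-l}\sqrt{E_l}$. Also
$|Z_j-Z_j^l|\le2^{-l}$ almost everywhere. From now on fix $l=r+q$. For $t\in\cM_r$,
\begin{equation}\label{trunc}
\|Z-Z^l\|\le\sum_{l'\ge l}2^{-l'}\delta2^{(l'-r)/4}\le3h2^{-3q/4}.
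\end{equation}

Let $\omega=h4^{-q}$. The \emph{code} of $t$ is the family of integers
\[
\lfloor\nu_j([0,x])/\omega\rfloor,\qquad 1\le j\le n,\quad x\in2^{-l}\bZ\cap[0,1].
\]
Suppose that $t,\tilde t\in\cM_r$ have the same code. The distribution functions of
$\nu_j^l$ and $\tilde\nu_j^l$ then differ by at most $\omega$, so
$\int|Z_j^l-\tilde Z_j^l|\le\omega$. It follows that
\[
\int_0^1\min\{1,|Z_j^l-\tilde Z_j^l|/h\}^2\le\omega/h=4^{-q}.
\]
Since $t-\tilde t=2(Z-\tilde Z)$, the triangle inequality and \eqref{trunc} give
$\varrho_h(t,\tilde t)\le14\cdot2^{-3q/4}$.

\textbf{Step 3:} we count the codes. The entries at $x=0,1$ are fixed. So a code is
determined by its second differences over the dyadic intervals $I$ of length
$2^{-l'}$, $0\le l'<l$, taken at the endpoints and the midpoint of $I$. Such a
difference has absolute value at most $2+\nu_j(I)|\beta_j(I)|/\omega$. For
$l'=l-i$ there are $n2^{l-i}$ of them. By Cauchy--Schwarz their average absolute
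value is at most
\[
2+2^{-l'}\sqrt{E_{l'}}/\omega\le2+4^q2^{r-l'+|r-l'|/4}\le2+4^{q+i}.
\]
For an integer $B$, the number of vectors in $\bZ^d$ with $\ell^1$ norm at most $Bd$
is at most $2^d\binom{d+Bd}{d}\le(2e(1+B))^d$. Thus the logarithm of the number of
codes is at most
\[
C\sum_{i\ge1}n2^{l-i}(q+i)\le Cq2^ln .
\]
Choose one element of $\cM_r$ for each code that occurs.
\end{proof}

\subsection{The imbalance between paired machines}

Group the machines into pairs $\{2b-1,2b\}$, $1\le b\le\lfloor m/2\rfloor$. In the
route of job $j$, pair $b$ occupies two positions $k<k'$. Let $\e_{bj}=1$ if machine
$2b-1$ comes first and $\e_{bj}=-1$ otherwise. Write $\tilde p_{jk}$ for the
processing time of the $k$th operation of job $j$. Let $\cG$ be generated by the
positions of all pairs and by all $\tilde p_{jk}$.

Exchange the two machines of pair $b$ within job $j$, together with their
processing times. This preserves the law of the model and the variables that
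generate $\cG$, and it changes only the sign $\e_{bj}$. Hence, given $\cG$, the
$\e_{bj}$ are independent uniform signs.

For $h=\delta2^{-r}$ define $\psi:[0,1]\to\bR^{1/h}$ by
\[
\psi_a(x)=\max\{0,\,1-|2x/h-2a-1|\},\qquad0\le a<1/h.
\]
Thus $\psi_a$ is a tent of height one on the \emph{bin} $[ah,(a+1)h]$, and
\begin{equation}\label{psi}
\|\psi(x)\|_1\le1,\qquad\|\psi(x)-\psi(y)\|_1\le2\min\{1,|x-y|/h\}.
\end{equation}
For $t\in\cM$, with $k<k'$ as above, put
\[
v_{bj}(t)=\tilde p_{jk}\psi(t_{jk})-\tilde p_{jk'}\psi(t_{jk'}).
\]
For any array $v=(v_{bj})$ of vectors in $\bR^{1/h}$ define
\[
D(v)=\sum_b\Bigl\|\sum_j\e_{bj}v_{bj}\Bigr\|_1,\qquad
[v]=\Bigl(\sum_{b,j}\|v_{bj}\|_1^2\Bigr)^{1/2}.
\]
Let $\bar D(v)$ be the average of $D(v)$ over the signs, with $v$ held fixed. Both
$D$ and $\bar D$ are seminorms. The next lemma says that no choice of $t\in\cM_r$
makes the imbalance $D$ much smaller than its average.

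\begin{lem}\label{lem:chain}
For each $\gamma>0$ there is $c(\gamma)>0$ with the following property. If
$K\delta\le c(\gamma)$, then for each $r\ge0$, with probability at least $1-Ce^{-n}$,
\begin{equation}\label{chain}
D(v(t))\ge\bar D(v(t))-\gamma\,m\sqrt{n/h}\qquad\text{for all }t\in\cM_r.
\end{equation}
\end{lem}

\begin{proof}
Condition on $\cG$. By Cauchy--Schwarz and \eqref{mcd},
\[
\bar D(v)\le\sqrt{m/h}\,[v],\qquad
\bP\bigl(|D(v)-\bar D(v)|>y[v]\bigr)\le2e^{-y^2/2}.
\]
By \eqref{psi},
\[
[v(t)]\le\sqrt{2nm},\qquad[v(t)-v(t')]\le\sqrt{8nm}\,\varrho_h(t,t').
\]
Let $\mathcal N_q$ be the subset in Lemma \ref{lem:cover}, and take
\[
y_q=C\sqrt{q2^{r+q}n}=C\sqrt{q2^q}\,\sqrt{K\delta}\,\sqrt{m/h}
\]
with $C$ large. A union bound shows that, outside an event of probability $Ce^{-n}$,
we have $|D(v)-\bar D(v)|\le y_q[v]$ for every $q\ge1$ and every $v$ of the form $v(t')$
or $v(t'')-v(t')$ with $t'\in\mathcal N_q$ and $t''\in\mathcal N_{q+1}$.

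Given $t\in\cM_r$, let $t^q$ be a nearest point of $\mathcal N_q$. Then
$v(t^q)\to v(t)$, so for any $q_0\ge1$
\begin{align*}
D(v(t))&\ge D(v(t^{q_0}))-\sum_{q\ge q_0}D\bigl(v(t^{q+1})-v(t^q)\bigr)\\
&\ge\bar D(v(t))-Cm\sqrt{n/h}\,\Bigl\{2^{-3q_0/4}
+\sqrt{K\delta}\Bigl(\sqrt{q_02^{q_0}}+\sum_{q\ge1}\sqrt q\,2^{-q/4}\Bigr)\Bigr\}.
\end{align*}
Choose first $q_0$ large and then $c(\gamma)$ small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\textbf{Step 1:} we fix the parameters. Put $\gamma=p_0^{3/2}/80$. Let $\delta$ be the
largest power of $2$ not exceeding $c_1/K$, and let $J=9\delta^{-2}$. Here
$c_1\le\min\{1,c(\gamma)\}$ depends only on $p_0$ and is so small that
\begin{equation}\label{Jlarge}
2^J>16/\gamma^2\qquad\text{for all }K\ge1 .
\end{equation}
We have $J\le36K^2/c_1^2$. Choose $c_*$ so that $4^J\le m^{1/4}$. It suffices to show
that, with probability tending to one, no schedule fits in $[0,M]$ for
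$M=(1+4^{-J})L$.

Exactly $J$ integers $r$ satisfy
\begin{equation}\label{scales}
2^J\le nh<4^J,\qquad h=\delta2^{-r}.
\end{equation}
They are positive for large $m$, because $n\delta\ge c_1m/2$. With probability tending
to one, the following all hold.
\begin{enumerate}
\item[(i)] Inequality \eqref{chain} holds for each $r$ in \eqref{scales}.
\item[(ii)] $L-L_i\le n^{3/4}\le4^{-J}n$ for every $i$.
\item[(iii)] At most $p_0nm/100$ indices $(b,j)$ have $k'-k\le\sqrt m$.
\end{enumerate}
Statement (ii) follows from \eqref{mcd}. Statement (iii) follows from Markov's
inequality, since each $(b,j)$ has $k'-k\le\sqrt m$ with probability at most
$2\sqrt m/(m-1)$.

Assume (i)--(iii), and suppose that a schedule fits in $[0,M]$. Its starting times,
divided by $M$, form an array $t\in\cM$. By Lemma \ref{lem:cover} we have $t\in\cM_r$
for some $r$ in \eqref{scales}. Fix this $r$. Note that $p_0n\le M\le2n$ and
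$M-L_i\le2\cdot4^{-J}n\le2/h$.

\textbf{Step 2:} we show that $D(v(t))$ is small. Let $X_i$ be the sum of
$\tilde p_{jk}\psi(t_{jk})$ over the operations on machine $i$. By \eqref{psi}, an
operation of length $p$ with rescaled starting time $x$ satisfies
\[
\Bigl\|p\,\psi(x)-M\int_x^{x+p/M}\psi\Bigr\|_1\le\frac{2p}{hM}.
\]
Sum this over the operations on machine $i$, which is idle for total time $M-L_i$.
We obtain
\begin{equation}\label{Xi}
\Bigl\|X_i-M\int_0^1\psi\Bigr\|_1\le\frac2h+M-L_i\le\frac4h .
\end{equation}
Since $\sum_j\e_{bj}v_{bj}(t)=X_{2b-1}-X_{2b}$, \eqref{Jlarge} and \eqref{scales} give
\begin{equation}\label{Dsmall}
D(v(t))\le4m/h<\gamma\,m\sqrt{n/h}.
\end{equation}

\textbf{Step 3:} we show that $\bar D(v(t))$ is large. By \eqref{Xi},
$\|X_i\|_1\ge M/2-4/h\ge p_0n/4$. The two terms of $v_{bj}(t)$ have disjoint supports
unless both operations start in the same bin. In that case
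$k'-k\le Mh/p_0\le\sqrt m$ for large $m$. Hence (iii) gives
\[
\sum_{b,j}\|v_{bj}(t)\|_1\ge(m-1)\frac{p_0n}4-\frac{p_0nm}{50}\ge\frac{p_0nm}8 .
\]
A machine starts at most $Mh/p_0+1\le3nh/p_0$ operations in one bin. So for each $b$
and $a$, at most $6nh/p_0$ of the vectors $v_{bj}(t)$ have a nonzero $a$th coordinate.
By \eqref{khin} and Cauchy--Schwarz,
\[
\bar D(v(t))\ge\frac12\Bigl(\frac{6nh}{p_0}\Bigr)^{-1/2}\frac{p_0nm}8
\ge2\gamma\,m\sqrt{n/h}.
\]
Together with \eqref{Dsmall} this contradicts \eqref{chain}, and Theorem
\ref{thm:lower} is proved.\qed

\begin{rem}
The constant $c_*$ from this proof is very small. The theorem therefore does not
conflict with the experiments that led to the conjecture.
\end{rem}

\chapter{Results for logarithmic and larger ratios}\label{ch:upper}

\section{Exactness of the load bound}

In this chapter only the routes are random.

\begin{thm}\label{thm:upper}
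There is a constant $C_0$, depending only on $p_0$, with the following property.
Let $n\ge3$ and $n\ge C_0m\log n$, and let $(p_{ij})$ be any array with entries in
$[p_0,1]$. Then $\bP(T=L)\ge1-C_0/n$.
\end{thm}

\begin{cor}
If $n\to\infty$ and $n\ge2C_0m\log m$, then $\bP(T=L)\to1$. This holds for any law of
the array $(p_{ij})\in[p_0,1]^{m\times n}$.
\end{cor}

To see this, condition on the processing times. If $m\ge\sqrt n$, then
$2\log m\ge\log n$. Otherwise $n/m\ge\sqrt n$, which exceeds $C_0\log n$ for large $n$.

We now fix the parameters of the proof. Let
\[
\ell=\log n,\qquad\e=10^{-6}p_0,\qquad h_r=\tfrac12\,3^{-r},
\]
and let $R$ be the integer with $\e/3<mh_R\le\e$. Let $A$ be a large absolute
constant, to be determined in Proposition \ref{prop:inv}, and let $B=10^4A/p_0$. For
$0\le r\le R$ put
\[
\eta_r=\sqrt{\frac{\ell}{nh_r}},\qquad
\zeta_r=\sqrt{\frac{mh_r+\ell}{nh_r}},\qquad
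\delta_r=B\zeta_r,\qquad
w_r=A\sum_{r'=0}^r\bigl(\delta_{r'}^2+B\eta_{r'}\bigr).
\]
All four sequences increase with $r$. We have $\zeta_r^2=1/K+\eta_r^2$ and
$\ell/K\le1/C_0$. The sequence $\eta_r$ is geometric, with $\eta_R^2\le3/(\e C_0)$. So we
can take $C_0$ large enough that $3^R\le n$, hence $R\le\ell$, and
\begin{equation}\label{small}
w_R\le\tfrac1{48},\qquad\delta_R\le\tfrac1{48},\qquad B^2\bigl(\ell/K+\eta_R^2\bigr)\le1.
\end{equation}
In particular $nh_r\ge B^2\ell$ for all $r\le R$.

\subsection{Construction of the trajectories}

Let $U_{ij}$ be independent uniform \emph{labels} in $[0,1]$, and let job $j$ visit the
machines in increasing order of label. This produces independent uniform routes. We
will construct increasing bijections $s_j^r$ of $[0,1]$. The intention is that by
rescaled time $t$, job $j$ has done the operations with labels below $s_j^r(t)$.

The \emph{nodes} of level $r$ are the points $ah_r$, $0\le a\le1/h_r$. The
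\emph{cells} of level $r$ are the intervals
\[
I_{r,a}=[(a-1)h_r,(a+1)h_r]\cap[0,1].
\]
Job $j$ \emph{owns} $I_{r,a}$ if $j\equiv a\pmod2$. The cells of one level owned by a
job tile $[0,1]$. The cell $I_{r-1,a}$ is the union of those among $I_{r,3a-2}$,
$I_{r,3a}$, $I_{r,3a+2}$ that exist. Thus each cell $I$ of level $r\ge1$ has a
\emph{parent} $\hat I$ with the same owners. A sum over $j$ that involves a cell always
runs over its owners.

The map $s_j^r$ will be linear between consecutive nodes of level $r$, with slopes
\begin{equation}\label{slopes}
\tfrac13\le\dot s_j^r\le3 .
\end{equation}
We start from the identity $s_j^0$. The map $s_j^r$ will agree with $s_j^{r-1}$ at the
endpoints of the level-$r$ cells owned by $j$. For such a cell put
\[
S_j(I)=s_j^r(I),\qquad\chi_{ij}(I)=\mathbf 1\{U_{ij}\in S_j(I)\},
\]
and say that operation $(i,j)$ \emph{lies in} $I$ if $\chi_{ij}(I)=1$.

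Let $\cF_r$ be generated by these indicators up to level $r$. The maps $s_j^r$ will be
$\cF_r$-measurable, so the intervals $S_j(I)=s_j^{r-1}(I)$ of level $r\ge1$ are
$\cF_{r-1}$-measurable. By induction, given $\cF_r$ the labels are independent, and
each is uniform on the level-$r$ interval $S_j(I)$ that contains it.

The quantity to be kept small is
\[
e_i^r(t)=\sum_{j=1}^np_{ij}\,\bP\bigl(U_{ij}\le s_j^r(t)\mid\cF_r\bigr)-L_it .
\]
It vanishes at $t=0,1$ and is linear between consecutive nodes of level $r$.

Here is the step from $r-1$ to $r$. Let $t\in(0,1)$ be a node of level $r$, and let $I$
be the cell centered at $t$. An owner $j$ of $I$ is \emph{active} if the slopes of
$s_j^{r-1}$ on $I$ lie in $[\frac12,2]$. Define
\begin{gather*}
q_j=\frac{|S_j(I)|}{|S_j(\hat I)|},\qquad
g_i=\sum_{j\text{ active}}p_{ij}\,q_j(1-q_j)\chi_{ij}(\hat I),\qquad
c_i=\frac{e_i^{r-1}(t)}{g_i},\\
Y_j=\sum_ic_i\bigl(\chi_{ij}(I)-q_j\chi_{ij}(\hat I)\bigr),
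\end{gather*}
with $c_i=0$ if $g_i=0$. Let $\kappa(y)$ be the point of $[-\delta_r,\delta_r]$ nearest to
$y$. For active $j$ put
\[
x_j=\bE[\kappa(Y_j)\mid\cF_{r-1}]-\kappa(Y_j),
\]
and put $x_j=0$ for the other owners. For every owner set
\begin{equation}\label{move}
s_j^r(t)=s_j^{r-1}(t)+x_j|S_j(I)|.
\end{equation}
Do this at all interior nodes, leave the remaining values at nodes unchanged, and
interpolate linearly.

For an active job we have $|S_j(I)|\le4h_r$ and $|x_j|\le2\delta_r$. Its slopes on $I$
therefore change by at most $8\delta_r\le\frac16$, so \eqref{slopes} always holds.

\subsection{Counting estimates}

Although the maps depend on the labels, the operations are spread over the cells much
as if they were placed independently.

\begin{lem}\label{lem:spread}
Fix $r\le R$ and $k$ distinct operations. For each of them fix a level-$r$ cell owned
by its job. The probability that each operation lies in its prescribed cell is at
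most $(6h_r)^k$.
\end{lem}

\begin{proof}
For $r'\le r$, take the product over the $k$ operations of $\chi_{ij}(I)/|S_j(I)|$, where
$I$ is the level-$r'$ ancestor of the prescribed cell. By the conditional independence
of the labels, this is a martingale in $r'$ with mean one. At $r'=r$ every denominator
is at most $6h_r$, by \eqref{slopes}.
\end{proof}

Write $k_j(I)=\sum_i\chi_{ij}(I)$ for the number of operations of job $j$ in $I$.

\begin{lem}\label{lem:count}
With probability at least $1-Cn^{-2}$, for all $r\le R$, all cells $I$ of level $r$, all
owners $j$ and all $i$,
\begin{equation}\label{counts}
\begin{gathered}
k_j(I)\le50(mh_r+\ell),\qquad\sum_j\chi_{ij}(I)\le50nh_r,\\
\sum_j\chi_{ij}(I)k_j(I)\le2550\,nh_r(mh_r+1).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Let $h=h_r$. By Lemma \ref{lem:spread}, the probability that at least $k$ out of $N$
given operations lie in $I$ is at most $(6eNh/k)^k$. This is at most $e^{-k}$ when
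$k\ge50Nh$. Since $nh\ge\ell$, each of the first two bounds fails with probability at
most $n^{-50}$.

Suppose that the second bound holds and the third fails. Then some $d\le50nh$ jobs have
their operations on machine $i$ in $I$, and together they have at least
$k=\lceil2500nh(mh+1)\rceil$ other operations in $I$. The probability of this is at most
\[
\sum_{d\le50nh}\binom nd(6h)^d\binom{dm}k(6h)^k\le e^{6nh}e^{-k}\le n^{-50}.
\]
There are at most $Cn$ cells in all, so a union bound finishes the proof.
\end{proof}

\subsection{Control of the errors}

For a cell $I$ of level $r$ and a point $t\in I$ that is not a node, define
\[
N_i(I)=\sum_j\frac{\chi_{ij}(I)}{|S_j(I)|},\qquad
W_i(I,t)=\sum_j\frac{\chi_{ij}(I)}{|S_j(I)|}\bigl(\dot s_j^r(t)-1\bigr)^2 .
\]
These quantities will show that every machine is visited by many active jobs.

\begin{prop}\label{prop:inv}
If the absolute constant $A$ is large enough, the following hold with probability at
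least $1-Cn^{-2}$. For all $r\le R$, all cells $I$ of level $r$, all $t\in I$, all
machines $i$ and all owners $j$,
\begin{align}
|e_i^r(t)|&\le Anh_r\eta_r,\label{inva}\\
\Bigl(\sum_i\chi_{ij}(I)\,e_i^r(t)^2\Bigr)^{1/2}&\le Anh_r\zeta_r,\label{invb}\\
|N_i(I)-n/2|\le w_rn,\qquad W_i(I,t)&\le w_rn.\label{invc}
\end{align}
In the last inequality $t$ is not a node.
\end{prop}

\begin{proof}
At level $0$ the only interior node is $\frac12$, and
\[
e_i^0(\tfrac12)=\sum_{j\text{ even}}p_{ij}\bigl(\mathbf 1\{U_{ij}\le\tfrac12\}-\tfrac12\bigr).
\]
Lemma \ref{lem:vec} with $y=10\ell$, applied to one machine and to all machines, gives
\eqref{inva} and \eqref{invb}. We have $W_i=0$, and the bound on $N_i$ follows from
\eqref{mcd}. The total failure probability is at most $Cn^{-8}$.

Now let $r\ge1$ and write $h=h_r$. Condition on $\cF_{r-1}$, and assume that
\eqref{counts} and \eqref{inva}--\eqref{invc} hold at level $r-1$. All expectations and
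independence statements below are conditional. We show that \eqref{inva}--\eqref{invc}
fail at level $r$ with probability at most $Cn^{-8}$. In view of Lemma \ref{lem:count}
this proves the proposition. In Steps 1--3, $t$ is an interior node of level $r$ and $I$
is the cell centered at $t$.

\textbf{Step 1:} we bound the coefficients $c_i$. An inactive owner has
$(\dot s_j^{r-1}-1)^2\ge\frac14$ at $t-h/2$ or at $t+h/2$. By \eqref{invc} and
\eqref{small}, the inactive owners contribute at most $8w_Rn\le n/6$ to $N_i(\hat I)$,
while $N_i(\hat I)\ge n/3$. Since $|S_j(\hat I)|\ge h$, at least $nh/6$ active jobs have
$\chi_{ij}(\hat I)=1$.

Each of $I$ and $\hat I\setminus I$ makes up at least a third of $\hat I$. So
\eqref{slopes} gives $\frac1{27}\le q_j\le\frac{26}{27}$, and therefore
$g_i\ge p_0nh/180$. Now \eqref{inva} and \eqref{invb} at level $r-1$ yield
\begin{equation}\label{cbound}
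|c_i|\le\frac{540A}{p_0}\eta_r\le B\eta_r,\qquad
\Bigl(\sum_i\chi_{ij}(\hat I)c_i^2\Bigr)^{1/2}\le\frac{540A}{p_0}\zeta_r\le\frac{\delta_r}{10}.
\end{equation}

\textbf{Step 2:} we compute the mean effect of \eqref{move}. Let $j$ be active with
$\chi_{ij}(\hat I)=1$, and let $Y'$ be $Y_j$ without its $i$th term. Then $\chi_{ij}(I)$ is
a Bernoulli variable with mean $q_j$, independent of $Y'$. Hence
\begin{equation}\label{gain}
\begin{aligned}
\bE[\chi_{ij}(I)x_j]
&=-q_j(1-q_j)\,\bE\bigl[\kappa(Y'+(1-q_j)c_i)-\kappa(Y'-q_jc_i)\bigr]\\
&=-q_j(1-q_j)\,c_i\,\theta_{ij}
\end{aligned}
\end{equation}
with $\theta_{ij}\in[0.99,1]$. Indeed, the difference inside the expectation lies between
$0$ and $c_i$. By \eqref{cbound} it equals $c_i$ when $|Y'|\le\delta_r/2$, and by
Chebyshev's inequality this event has probability at least $0.99$. From the definitions
of $g_i$ and $c_i$,
\[
\bE\Bigl[\sum_jp_{ij}\chi_{ij}(I)x_j\Bigr]=-\theta_i\,e_i^{r-1}(t),\qquad\theta_i\in[0.99,1].
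\]
The move \eqref{move} changes $\bP(U_{ij}\le s_j(t)\mid\cF_r)$ by exactly
$\chi_{ij}(I)x_j$. Consequently
\begin{equation}\label{rec}
e_i^r(t)=(1-\theta_i)\,e_i^{r-1}(t)+\Gamma_i+\Delta_i,
\end{equation}
where
\begin{align*}
\Gamma_i&=\sum_{j=1}^np_{ij}\Bigl[\bP\bigl(U_{ij}\le s_j^{r-1}(t)\mid\cF_r\bigr)
-\bP\bigl(U_{ij}\le s_j^{r-1}(t)\mid\cF_{r-1}\bigr)\Bigr],\\
\Delta_i&=\sum_jp_{ij}\bigl(\chi_{ij}(I)x_j-\bE[\chi_{ij}(I)x_j]\bigr).
\end{align*}

\textbf{Step 3:} we bound $\Gamma$ and $\Delta$. Let $V$ be an $\cF_{r-1}$-measurable set
of machines, and let $\|\cdot\|_V$ be the Euclidean norm over $i\in V$. We use Lemma
\ref{lem:vec} with $y=10\ell$.

The terms of $\Gamma$ are independent over all $(i,j)$ and bounded by $1$. A term
vanishes unless its operation lies in one of the at most three level-$(r-1)$ cells that
contain $t$. By \eqref{counts} we have $u\le Cnh|V|$ and $v\le Cnh$.

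The vector $\Delta$ is a sum of independent vectors indexed by $j$, and we may take
$\beta_{ji}=4\delta_r\chi_{ij}(\hat I)$. Again $u\le Cnh|V|$. If $|V|=1$, then $v\le Cnh$.
In general the last bound of \eqref{counts} and \eqref{small} give
\[
v\ell\le C\delta_r^2\,nh(mh+1)\ell
=Cnh(mh+\ell)\,B^2\bigl(\ell/K+\eta_r^2\bigr)\le Cnh(mh+\ell).
\]
Thus each of the following holds with probability at least $1-2n^{-10}$:
\[
|\Gamma_i+\Delta_i|\le Cnh\eta_r,\qquad
\|\Gamma+\Delta\|_V\le Cnh\zeta_r\quad\text{if }|V|\le150(mh+\ell).
\]
Here $C$ does not depend on $A$.

The first bound and \eqref{rec} give $|e_i^r(t)|\le(0.03A+C)nh\eta_r$. For \eqref{invb},
let $I'$ be any level-$r$ cell containing $t$, and let $j$ own $I'$. Take
$V=\{i:\chi_{ij}(\hat I')=1\}$. This set contains every $i$ with $\chi_{ij}(I')=1$, and
$|V|\le150(mh+\ell)$ by \eqref{counts}. The second bound, \eqref{rec}, and \eqref{invb}
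for $\hat I'$ give $\|e^r(t)\|_V\le(0.03A+C)nh\zeta_r$. For large $A$ this proves
\eqref{inva} and \eqref{invb} at the nodes. They extend to all $t$ because $e^r$ is linear
between nodes.

\textbf{Step 4:} we prove \eqref{invc}. Now $I$ is any cell of level $r$, with $x_j=0$ for
the two cells centered at $0$ and $1$, and $t\in I$ is not a node. First,
$\bE N_i(I)=N_i(\hat I)$. Next,
\[
\dot s_j^r(t)=\dot s_j^{r-1}(t)\pm x_j|S_j(I)|/h .
\]
For active $j$ we have $|\dot s_j^{r-1}(t)-1|\le1$ and $|S_j(I)|/h\le4$. By \eqref{gain}
and \eqref{cbound}, $|\bE[x_j\mid\chi_{ij}(I)=1]|\le B\eta_r$. Expanding the square and
using $N_i(\hat I)\le n$, we get
\[
\bE W_i(I,t)\le W_i(\hat I,t)+n\bigl(8B\eta_r+64\delta_r^2\bigr).
\]
Both $N_i(I)$ and $W_i(I,t)$ are sums of at most $150nh$ independent terms in $[0,12/h]$.
By \eqref{mcd}, each lies within $Cn\eta_r$ of its mean with probability at least
$1-n^{-10}$. For large $A$ this gives \eqref{invc}.

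The function $W_i(I,\cdot)$ is constant on each half of $I$. So Steps 3 and 4 involve at
most $Cn^2$ events, and the failure probability is at most $Cn^{-8}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Write $h=h_R$ and $I_a=I_{R,a}$.

\textbf{Step 1:} we compare the cumulative work of a machine with the time available.
Work on the event of Proposition \ref{prop:inv}. Fix a machine $i$, and let $y_a$ be the
total length of its operations that lie in $I_0,\dots,I_a$. For $0\le a<1/h$, the
definition of $e_i^R$ gives
\[
y_a-L_iah-e_i^R(ah)
=\sum_jp_{ij}\chi_{ij}(I_a)\frac{|s_j^R([ah,(a+1)h])|}{|S_j(I_a)|}
\ge\frac{p_0h}3N_i(I_a)\ge\frac{p_0nh}9 .
\]
The same computation with $I_{a+1}$ shows that
$L_i(a+1)h+e_i^R((a+1)h)-y_a\ge p_0nh/9$. By \eqref{inva} and \eqref{small},
$|e_i^R|\le Anh/B\le p_0nh/18$. Hence
\begin{equation}\label{margin}
L_iah+\frac{p_0nh}{18}\le y_a\le L_i(a+1)h-\frac{p_0nh}{18},\qquad0\le a<1/h.
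\end{equation}

\textbf{Step 2:} we separate operations of one job that share a cell. Number the
level-$R$ cells of job $j$ from left to right as $1,\dots,Q$, where $Q\ge1/(2h)\ge m$.
Let $\alpha_1\le\dots\le\alpha_m$ be the numbers of the cells in which its operations lie,
in route order. Move the $k$th operation to the cell with number
\[
\sigma_k=\min\Bigl\{\max_{l\le k}(\alpha_l+k-l),\ Q-m+k\Bigr\}.
\]
Then $1\le\sigma_1<\dots<\sigma_m\le Q$.

Fix $i$ and $0\le a<1/h$. Let $b$ be the number of cells of job $j$ among $I_0,\dots,I_a$,
and let $(i,j)$ be the $k$th operation of the job. Say that $j$ \emph{crosses} if exactly
one of $\alpha_k$ and $\sigma_k$ is at most $b$. There are two cases.
\begin{itemize}
\item If $\alpha_k\le b<\sigma_k$, choose $l\le k$ with $\alpha_l+k-l>b$ and put
$w=b-\alpha_l+1$. The operations $l,\dots,k$ lay in the cells numbered $b-w+1,\dots,b$,
and $k-l\ge w$.
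\item If $\sigma_k\le b<\alpha_k$, then $\sigma_k=Q-m+k$. Put $w=Q-b$. The operations
$k,\dots,m$ lay in the cells numbered $b+1,\dots,b+w$, and $m-k\ge w$.
\end{itemize}
In both cases, for some $w\ge1$, operation $(i,j)$ and $w$ other operations of job $j$
lay in one of two prescribed blocks of $w$ cells. This is a union of events of the kind
treated in Lemma \ref{lem:spread}. The sum of their probability bounds is at most
\[
2\sum_{w\ge1}\binom mw(6wh)^{w+1}\le12h\sum_{w\ge1}w(6e\e)^w\le800\,\e h .
\]
The bounds of Lemma \ref{lem:spread} multiply over distinct jobs. So for
$d=\lceil p_0nh/18\rceil$, the probability that at least $d$ jobs cross is at most
\[
\binom nd(800\,\e h)^d\le\Bigl(\frac{14400\,e\,\e}{p_0}\Bigr)^d\le e^{-d}\le n^{-10}.
\]
Take a union bound over $i$ and $a$. With probability at least $1-Cn^{-2}$,
\eqref{margin} holds and the moves change every $y_a$ by less than $p_0nh/18$. The new
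cumulative works $y_a'$ then satisfy
\begin{equation}\label{final}
L_iah\le y_a'\le L_i(a+1)h,\qquad0\le a<1/h.
\end{equation}

\textbf{Step 3:} we write down the schedule. Machine $i$ serves its operations in the
order of the indices of their new cells, with ties broken arbitrarily. An operation
preceded by total work $y$ starts at time $yL/L_i$. Since $L\ge L_i$, operations on the
same machine do not overlap.

Put $y'_{-1}=0$ and $y'_{1/h}=L_i$. By \eqref{final}, an operation assigned to $I_a$ is
processed within
\[
\frac L{L_i}\,[y'_{a-1},y'_a]\subset L\cdot I_a .
\]
The operations of one job are assigned to cells with disjoint interiors, in route order.
So we have a schedule in $[0,L]$. With \eqref{load} this gives $T=L$, and Theorem
\ref{thm:upper} is proved.\qed

\begin{rem}
The order $m\log m$ cannot be lowered in Theorem \ref{thm:upper}. If all loads are equal,
for instance if $p_{ij}\equiv1$, then $T=L$ requires every machine to be the first machine
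of some job. By the coupon collector theorem, the probability of this tends to zero when
$n\le\frac12m\log m$ and $m\to\infty$.

This argument does not apply to i.i.d.\ nonconstant processing times, because a machine
with $L_i<L$ may start late. For those laws, Theorems \ref{thm:lower} and \ref{thm:upper}
leave undecided the range $c_*\sqrt{\log m}<n/m<2C_0\log m$.
\end{rem}

\end{document}
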